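# Short proofs of the Kennard–Wylie–Yeroshkin theorems on weighted sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennard, Wylie and Yeroshkin extended the theorems of Preissman–Byers, Rauch, Myers, Berger–Klingenberg, Cheeger and Grove–Searle to manifolds with density. We reprove these extensions without their weighted comparison theory. The Preissman–Byers, Rauch and finiteness theorems reduce to the textbook statements by a change of metric or of variable. The sphere theorem is proved without the Poincaré conjecture.

## 1. Results

Throughout, $(M,g)$ is complete and connected, of dimension $n\ge2$. For a smooth function $\varphi$ and orthonormal vectors $v,w$, put
$$\overline{\sec}_\varphi(v,w)=\sec(v,w)+\operatorname{Hess}\varphi(v,v)+d\varphi(v)^2 .$$
We use two conditions, in which $\kappa,K>0$ and the two functions are unrelated:

- **(L)** $\varphi_1\le0$ and $\overline{\sec}_{\varphi_1}\ge\kappa e^{-2\varphi_1}$.
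- **(U)** $\varphi_2\ge0$ and $\overline{\sec}_{\varphi_2}\le Ke^{-2\varphi_2}$.

The paper [KWY] does not single out one main theorem, so we prove the six theorems of its introduction and its Rauch theorems. Numbers refer to the arXiv version.

**Theorem A** ([KWY, 1.3], strengthened). *If $\overline{\sec}_\varphi<0$, then $e^{-\varphi}g$ has negative sectional curvature. If $M$ is also closed, every nontrivial solvable subgroup of $\pi_1(M)$ is infinite cyclic, and no solvable subgroup has finite index.*

Along a unit speed geodesic $\sigma(t)$, put $s=\int_0^te^{-2\varphi}dt$, and let a dot denote $d/ds$. For a normal Jacobi field $J$, put $y=e^{\varphi(0)-\varphi}J$. Hats denote the same data on a second $n$-manifold.

**Theorem B** ([KWY, 4.6, 4.7]). *Suppose $e^{4\varphi}\,\overline{\sec}_\varphi(\sigma',v)\ge e^{4\hat\varphi}\,\overline{\sec}_{\hat\varphi}(\hat\sigma',\hat v)$ at each $s\in[0,S]$, for all unit normal vectors $v,\hat v$.*

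1. *Let $J(0)=\hat J(0)=0$ and $|\dot J(0)|=|\dot{\hat J}(0)|$. If $\sigma(0)$ has no conjugate point on $\sigma$, then $|y|\le|\hat y|$.*
2. *Let $\dot J(0)=\dot{\hat J}(0)=0$ and $|J(0)|=|\hat J(0)|\neq0$. If $\exp(\sigma'(0)^\perp)$ has no focal point on $\sigma$, then, before the first zero of $\hat y$,*
$$|y(s)|\le|\hat y(s)|\exp\Big(\big(\dot{\hat\varphi}(0)-\dot\varphi(0)\big)\int_0^s\frac{|\hat y(0)|^2}{|\hat y|^2}\Big).$$

**Theorem C** ([KWY, 1.4, 1.6], strengthened). *If (L) holds, then $\operatorname{diam}M\le\pi/\sqrt\kappa$ and $\pi_1(M)$ is finite. If moreover $M$ is simply connected and (U) holds with $K<4\kappa$, then $M$ consists of two smooth discs glued along their boundaries. In particular, $M$ is homeomorphic to $S^n$.*

**Theorem D** ([KWY, 1.8, 1.7]). *Fix $n$ and positive constants $a,k,D,v_0,\kappa,K$. Consider $n$-manifolds with functions satisfying $|d\varphi_1|,|d\varphi_2|\le a$. Each of the following conditions allows only finitely many diffeomorphism types:*

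1. *$\overline{\sec}_{\varphi_1}\ge-k$, $\overline{\sec}_{\varphi_2}\le k$, $\operatorname{diam}\le D$ and $\operatorname{vol}\ge v_0$.*
2. *$n$ is even, and (L) and (U) hold.*

**Theorem E** ([KWY, 1.2]). *Let $M$ be closed and simply connected, with $\overline{\sec}_\varphi>0$. Let a connected Lie group $G$ act isometrically, and transitively on the normal spheres of a component $B\ne M$ of its fixed point set. Then the action is equivariantly diffeomorphic to a linear action on a compact rank one symmetric space.*

### Relation to the hypotheses of [KWY]

Their invariants $\underline\kappa$ and $\overline K$ are the best constants in the bounds $\overline{\sec}_\varphi\ge\kappa e^{-4\varphi}$ and $\overline{\sec}_\varphi\le Ke^{-4\varphi}$. They require $\varphi\le0$ for a positive lower or negative upper bound, and $\varphi\ge0$ otherwise.

Thus $0<\kappa<\underline\kappa$ implies (L), and $0<\overline K<K$ implies (U). The same holds for the invariants $\underline\kappa(a),\overline K(a)$ defined with $|d\varphi|\le a$. Their bounds $\underline\kappa(a)\ge-k$ and $\overline K(a)\le k$ give the hypotheses of D(1) with $2k$ in place of $k$.

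We make two conventions of their proofs explicit. In E the fixed point set is nonempty. In D(2) the scale is fixed, rather than only the ratio $\kappa/K$. The bound $|d\varphi|\le a$ is not scale invariant, and their proof also needs a fixed scale for its uniform diameter and injectivity radius bounds.

### Previous work and what is new

Wylie [W] introduced $\overline{\sec}_\varphi$, found identity (2) below, and proved a sphere theorem for densities of small oscillation. The Myers statement is in [WY]. The simplest proofs of the remaining statements that I know are those of [KWY].

More recently, Xu [X] proved a weighted disc theorem by smoothing convex functions, and El-Hasan and Pro [EP] proved a sphere theorem for weighted intermediate Ricci curvature. The sphere theorems of [W], [KWY] and [EP] all invoke the generalized Poincaré conjecture.

| Theorem | Proof in [KWY] | Proof here |
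|---|---|---|
| A | Weighted convexity, modified distance functions, focal point and axis lemmas, then Byers' argument | One conformal identity |
| B | Weighted connection, transfer lemma for weighted index forms | One substitution in the Jacobi equation |
| C | Weighted Rauch, Klingenberg's argument, Poincaré conjecture | Identity (2), Klingenberg's argument, an elementary disc lemma |
| D(1) | Weighted Rauch, Hessian and Heintze–Karcher comparisons, injectivity radius estimate, $C^\alpha$ compactness | An explicit bi-Lipschitz metric of bounded curvature |
| E | Cheeger deformations, convex superlevel sets, parts of the Grove–Searle proof | One test field, the same disc lemma, a quotient of a sphere |

To my knowledge, the reductions in A and D are new. Theorem A also answers a question of [KWY, §2.2]: a closed manifold of negative weighted curvature does admit a metric of negative curvature. The gain is smallest in E, where the outline remains that of Grove and Searle [GS]. We assume no result about weighted curvature.

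## 2. Proof of Theorem A

For $h=e^{2f}g$ and $g$-orthonormal $v,w$, the conformal change formula is
$$e^{2f}\sec_h(v,w)=\sec(v,w)-\operatorname{Hess}f(v,v)-\operatorname{Hess}f(w,w)+df(v)^2+df(w)^2-|df|^2 .$$
Taking $f=-\varphi/2$ gives
$$e^{-\varphi}\sec_h(v,w)=\frac{\overline{\sec}_\varphi(v,w)+\overline{\sec}_\varphi(w,v)}2-\frac{d\varphi(v)^2+d\varphi(w)^2+|d\varphi|^2}4<0. \tag{1}$$
The assertions about $\pi_1(M)$ are now exactly the classical theorem of Preissman and Byers for the closed negatively curved manifold $(M,h)$; see [By] and [dC, Ch. 12]. ∎

The metric $e^{-\varphi}g$ also appears in Yeroshkin's duality of weighted connections [Y].

## 3. One substitution

Let $\sigma:[0,\ell]\to M$ be a unit speed geodesic. Put $u=e^\varphi$. On normal vectors define
$$R=R(\cdot,\sigma')\sigma',\qquad \bar R=R+(u''/u)\operatorname{Id}.$$
Then $\langle\bar Rv,v\rangle=\overline{\sec}_\varphi(\sigma',v)$ for unit $v$.

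**Proof of Theorem B.** We use Liouville's substitution; compare the weighted Jacobi equation of [LMO]. Since $d/ds=u^2\,d/dt$, we have
$$\frac{d}{ds}\frac Ju=uJ'-u'J,\qquad \frac{d^2}{ds^2}\frac Ju=u^2(uJ''-u''J)=-u^4\bar R\,\frac Ju .$$
So in a parallel frame $\ddot y+Ay=0$, where $A=u^4\bar R$. This is the ordinary Jacobi equation along $x=0$ for the metric $(1-\langle A(s)x,x\rangle)ds^2+|dx|^2$. Our hypothesis says $\lambda_{\min}(A)\ge\lambda_{\max}(\hat A)$. Part 1 is therefore the classical Rauch theorem [dC, Ch. 10].

In part 2, $\dot y(0)=\beta y(0)$ with $\beta=-\dot\varphi(0)$. The classical focal index lemma gives
$$\langle\dot y,y\rangle(s)\le\beta|z(0)|^2+\int_0^s\big(|\dot z|^2-\langle Az,z\rangle\big)\qquad\text{whenever } z(s)=y(s).$$
Take for $z$ the image of $\hat y$ under a suitable constant multiple of an orthogonal map. Then
$$\frac d{ds}\log|y|\le\frac d{ds}\log|\hat y|+(\beta-\hat\beta)\frac{|\hat y(0)|^2}{|\hat y|^2},$$
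and integration finishes the proof. ∎

The other theorems need neither Theorem B nor the parameter $s$. Let $I(V,V)=\int_0^\ell(|V'|^2-\langle RV,V\rangle)$ be the index form. Since
$$|(uY)'|^2=u^2|Y'|^2-uu''|Y|^2+(uu'|Y|^2)',$$
every normal field $V=uY$ satisfies Wylie's identity
$$I(V,V)=Q(Y)+\big[\varphi'|V|^2\big]_0^\ell,\qquad Q(Y)=\int_0^\ell u^2\big(|Y'|^2-\langle\bar RY,Y\rangle\big). \tag{2}$$
Write $Q_i$ for the form belonging to $\varphi_i$. Conditions (L) and (U) give, respectively,
$$Q_1(Y)\le\int_0^\ell\big(|Y'|^2-\kappa|Y|^2\big),\qquad Q_2(Y)\ge\int_0^\ell\big(|Y'|^2-K|Y|^2\big). \tag{3}$$
Test the first with $Y=\sin(\pi t/\ell)E$, where $E$ is parallel. Apply Wirtinger's inequality to the second. We obtain:

**Lemma 1.** *Under (L), geodesics longer than $\pi/\sqrt\kappa$ have index at least $n-1$. Under (U), geodesics shorter than $\pi/\sqrt K$ have no conjugate points.*

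Applied to $M$ and its universal cover, this proves the first assertion of Theorem C.

## 4. A disc lemma

Let $M$ be closed. Let a compact connected group $G$, possibly trivial, act preserving $g$ and $\varphi$. Let $B$ be a closed, connected, invariant, totally geodesic submanifold of codimension at least two. Put $\rho=d_g(B,\cdot)$. Following [KWY], we examine $\rho$ along geodesics of $\tilde g=e^{-2\varphi}g$.

*Horizontal* means orthogonal to the orbits. A geodesic of either metric that starts horizontally stays horizontal. For $x\notin B$, let $\Sigma_x$ be the set of final velocities of shortest unit speed $g$-geodesics from $B$ to $x$. These vectors are horizontal. By the first variation formula, the one-sided derivative of $\rho$ in a direction $w\in T_xM$ is
$$\min_{\xi\in\Sigma_x}\langle w,\xi\rangle. \tag{4}$$

**Lemma 2.** *Let $r\ge0$ be less than the normal injectivity radius of $B$. Suppose $\rho$ has no interior local minimum along any nonconstant horizontal $\tilde g$-geodesic in $\{\rho>r\}$. Then $M$ is obtained by gluing the normal disc bundles of $B$ and of one orbit, by an equivariant diffeomorphism of their boundaries.*

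*Proof.* We use the gradient-like vector fields of Grove and Shiohama. Call $w$ *ascending* if (4) is positive. The ascending vectors form an open, invariant, fibrewise convex set.

*Claim.* If a horizontal $\tilde g$-geodesic $c:[0,1]\to\{\rho>r\}$ has $\rho(c(1))>\rho(c(0))$, then $c'(0)$ is ascending.

Indeed, take $\xi\in\Sigma_{c(0)}$. For small $\varepsilon>0$, the $\tilde g$-geodesic with initial velocity $c'(0)-\varepsilon\xi$ has the same properties as $c$. Along it, $\rho$ must attain its minimum at the start. Hence $\langle c'(0)-\varepsilon\xi,\xi\rangle\ge0$, which proves the claim.

Let $\rho(x)>r$. If $x$ is not a local maximum, join it to a nearby orbit with larger $\rho$ by a shortest $\tilde g$-geodesic. The claim gives an ascending vector at $x$.

If $x$ is a local maximum, then $\rho$ strictly decreases along the short $\tilde g$-geodesics leaving $Gx$ orthogonally, since otherwise it would have an interior minimum. By the claim, the inward radial field is ascending on a punctured $\tilde g$-tube about $Gx$.

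Choose $r'>r$ below the normal injectivity radius, and put $M_0=\{\rho\ge r'\}$. This compact set is connected, being a retract of $M\setminus B$. Its local maxima are exactly its points without ascending vectors. They form a closed set of isolated orbits, so there are finitely many such orbits.

Away from these orbits, a partition of unity and averaging give an invariant ascending field on $M_0$. We choose it equal to $\nabla\rho$ near $\partial M_0$, and radial on small disjoint tubes about the orbits. Outside the tubes, $\rho$ increases along the flow at a uniform positive rate. So every trajectory runs from $\partial M_0$ into a tube.

The basins of the orbits are open and disjoint and cover $M_0$. Hence there is only one orbit. The flow identifies the region between its tube and $\partial M_0$ with an equivariant cylinder. ∎

We check the hypothesis with the following test.

**Lemma 3.** *Suppose $\rho$ has an interior local minimum at $x=c(0)\notin B$ along a $\tilde g$-geodesic $c$. Then $w=c'(0)$ is orthogonal to $\Sigma_x$. If $\sigma:[0,\ell]\to M$ is a shortest $g$-geodesic from $B$ to $x$, then*
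$$I(V,V)\ge\varphi'(\ell)|w|^2 \tag{5}$$
*for every normal field $V$ with $V(0)\in TB$ and $V(\ell)=w$.*

*Proof.* Apply (4) to $\pm w$ for the first assertion. The $\tilde g$-geodesic equation is $\nabla_{c'}c'=2d\varphi(c')c'-|c'|^2\nabla\varphi$, so
$$\langle\nabla_{c'}c',\sigma'(\ell)\rangle=-\varphi'(\ell)|w|^2.$$
Thus (5) says that the second variation of length, among curves from $B$ to $c$, is nonnegative. ∎

## 5. The sphere theorem

We finish the proof of Theorem C. A closed simply connected surface is a sphere, so let $n\ge3$. Rescale $g$ so that $K=1$ and $\kappa>1/4$. Fix $p\in M$, and let $\Delta\subset T_pM$ be the open ball of radius $\pi$.

**Step 1: $\exp_p$ embeds $\Delta$.** This is Klingenberg's argument. We include it to show that it needs only Lemma 1.

By that lemma, $\exp_p|_\Delta$ is a local diffeomorphism. By the Gauss lemma, each path from $p$ shorter than $\pi$ lifts to a path from $0$ in $\Delta$. The lift depends continuously on the path.

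Cut a loop at $p$ shorter than $2\pi$ into two arcs shorter than $\pi$, and lift both from $0$. Call the loop *good* if the lifts end at the same point. Since $\exp_p|_\Delta$ is locally injective, this condition is open and closed in the pair (loop, cut point). The admissible cut points form an interval. So goodness is independent of the cut, and is preserved by deformations through loops shorter than $2\pi$.

Suppose two points of $\Delta$ have the same image. Their radial geodesics form a loop $\omega$, shorter than $2\pi$, that is not good. Choose $\varepsilon>0$ and $\lambda$ with
$$\max\{\operatorname{length}\omega,\ \pi/\sqrt\kappa\}+\varepsilon<\lambda<2\pi-\varepsilon .$$
By Sard's theorem, there is a geodesic $\tau$ shorter than $\varepsilon$ from $p$ to a regular value $q$ of $\exp_p$.

By Lemma 1 and Morse theory [Mi, §§16–17], the space of paths from $p$ to $q$ is obtained, up to homotopy, from the paths of energy at most $\lambda^2$ by attaching cells of dimension at least $n-1\ge2$. The whole space is connected because $\pi_1(M)=0$. Hence so is this sublevel set.

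Thus $\omega\tau$ deforms to $\tau$ through paths of length at most $\lambda$. Append $\tau^{-1}$, and retract $\tau\tau^{-1}$ at both ends of the deformation. This deforms $\omega$ to the constant loop through loops shorter than $2\pi$. The constant loop is good, a contradiction.

**Step 2: two discs.** Apply Lemma 2 with $G$ trivial, $B=\{p\}$, $\varphi=\varphi_1$ and $r=\pi/(2\sqrt\kappa)<\pi$.

To check its hypothesis, suppose there is a local minimum as in Lemma 3, with $\ell>r$ and $w\neq0$. Let $E$ be parallel with $(uE)(\ell)=w$, and put $Y=\sin(\pi t/2\ell)E$. By (2) and (3),
$$I(uY,uY)-\varphi'(\ell)|w|^2=Q_1(Y)\le\frac\ell2\Big(\frac{\pi^2}{4\ell^2}-\kappa\Big)|E|^2<0.$$
This contradicts (5). So $M$ consists of two discs. Extending the gluing map radially over one disc gives a homeomorphism with $S^n$. ∎

## 6. Finiteness

**Proposition 4.** *Suppose $|d\varphi_i|\le a$, $\overline{\sec}_{\varphi_1}\ge-k$ and $\overline{\sec}_{\varphi_2}\le k$. Then $M$ has a smooth metric $g^*$ with*
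$$C^{-1}g\le g^*\le Cg,\qquad|\sec_{g^*}|\le C,\qquad C=C(n,a,k).$$

The idea of smoothing a metric by local immersions into $L^2$ is due to Abresch and to Petersen, Wei and Ye [PWY]. Here an explicit formula suffices.

*Proof.* Below, $C$ denotes constants depending only on $n,a,k$. Fix $r_0\in(0,1)$ with $ar_0<1$ and $(1-ar_0)^2>kr_0^2$.

Let $V$ be a normal field with $V(0)=0$ along a geodesic of length $r\le r_0$. In $L^2$ norms, $\|V\|\le r\|V'\|$ and $|V(r)|^2\le r\|V'\|^2$. In (2) we have $uY'=V'-\varphi'V$. Using $\varphi_2$ therefore gives
$$I(V,V)\ge\big((1-ar)^2-kr^2\big)\|V'\|^2-a|V(r)|^2\ge(1/r-C)|V(r)|^2 .$$
The first inequality excludes conjugate points. Using $\varphi_1$ and $V=(t/r)E$, with $E$ parallel, gives
$$I(V,V)\le(1/r+C)|V(r)|^2.$$
Jacobi fields minimize $I$ for given end values. So every normal Jacobi field with $J(0)=0$ satisfies
$$\Big|\langle J',J\rangle(r)-\frac{|J(r)|^2}r\Big|\le C|J(r)|^2. \tag{6}$$
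Let $\Theta$ be the Jacobian of the exponential map. Taking the trace in (6) gives $|\partial_r\log\Theta|\le C$. Hence $C^{-1}\le\Theta\le C$ on vectors shorter than $r_0$.

Fix a nonzero smooth function $\chi$ with support in $(r_0/4,r_0/2)$, and define
$$g^*_x(v,v)=\int_{T_xM}\chi'(|\xi|)^2\,\Big\langle v,\frac{\xi}{|\xi|}\Big\rangle^2\,\Theta(\xi)\,d\xi .$$
With $\Theta$ replaced by $1$, this would be a fixed positive multiple of $g$. So $g^*$ is a smooth metric with $C^{-1}g\le g^*\le Cg$.

To estimate its curvature at $x$, pull both metrics back by $\exp_x$ to the ball $\Omega\subset T_xM$ of radius $r_0$. In $(\Omega,g)$, the exponential map at $0$ is the identity. By openness of embeddings, $\exp_z$ embeds the closed ball of radius $3r_0/4$ for all $z$ near $0$.

Hence $f_p(z)=\chi(d_\Omega(p,z))$ is jointly smooth for $p\in\Omega$ and $z$ near $0$, with compact support in $p$. By (6), $|\operatorname{Hess}f_p|\le C$. The substitution $p=\exp_z\xi$ gives, near $0$,
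$$g^*=\int_\Omega df_p\otimes df_p\;d\!\operatorname{vol}(p).$$

So $g^*$ is induced by the immersion $F:z\mapsto(f_p(z))_{p\in\Omega}$ into the Hilbert space $L^2(\Omega)$. Its second fundamental form is the normal component of $\operatorname{Hess}_gF$, since changing the connection changes the Hessian only by a tangential term. This is bounded by $C$, because $\operatorname{vol}\Omega\le C$. The Gauss equation gives $|\sec_{g^*}|\le C$. ∎

**Proof of D(1).** Cheeger's theorem [Ch, P] states that closed $n$-manifolds with fixed upper bounds on $|\sec|$ and diameter, and a fixed positive lower bound on volume, have finitely many diffeomorphism types. Apply it to $g^*$. ∎

**Proof of D(2).** Normalize $K=1$. By D(1) and the diameter bound, we need only a lower volume bound. For this we may pass to the orientable cover. Since $\Theta\ge C^{-1}$, it suffices to show that the injectivity radius $i$ is at least $\pi$. We follow Synge and Klingenberg.

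Suppose $i<\pi$. By Lemma 1, $i$ is less than the conjugate radius, so there is a closed geodesic $\sigma$ of length $2i$ [dC, Ch. 13]. Its normal holonomy lies in $SO(n-1)$ with $n-1$ odd, so it has a periodic parallel unit normal field $E$. By (2) with $\varphi_1$, we have $I(uE,uE)<0$. Hence $\sigma$ is a smooth limit of loops shorter than $2i$.

Each such loop stays in the open $i$-ball about its base point, so it is good in the sense of Section 5. Lifts also depend continuously on the base point, so $\sigma$ is good. But the two halves of $\sigma$ lift to opposite segments, a contradiction. ∎

## 7. Proof of Theorem E

Divide by the kernel of the action. Then $G$ is a connected irreducible subgroup of $O(N_0)$, where $N_0$ is a normal space of $B$. Such a subgroup is compact, and $\dim N_0\ge2$.

The hypothesis reads $u\sec(v,w)+\operatorname{Hess}u(v,v)>0$, which is linear in $u$. So, as in [KW], we average $u$ to make $\varphi$ invariant. Then $\nabla\varphi$ is tangent to $B$ along $B$.

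**Step 1: Lemma 2 applies with $r=0$.** Otherwise, take $x,\sigma$ and a horizontal $w\ne0$ as in Lemma 3. We violate (5) using Wilking's test field [Wi] and O'Neill's vertical correction [O].

Restrict the Killing fields of the action to $\sigma$. By transitivity, we get exactly the normal Jacobi fields $X$ with $X(0)=0$ and $X'(0)\perp B$. Since $\sigma$ minimizes, no nonzero one vanishes in $(0,\ell)$. Choose a basis $X_i$ extending a basis of those that vanish at $\ell$. As all vanish at $0$,
$$\langle X_i',X_j\rangle=\langle X_i,X_j'\rangle. \tag{7}$$

Divide $X_i$ by $t(\ell-t)$ if $X_i(\ell)=0$, and by $t$ otherwise. The resulting fields are smooth and pointwise independent on $[0,\ell]$; at $\ell$ the two groups are orthogonal by (7). Let $\mathcal H$ be their orthogonal complement in $\sigma'^\perp$. Then $\mathcal H_0=T_{\sigma(0)}B$.

Also $w\in\mathcal H_\ell$. Indeed, $w\perp X_i(\ell)$ because $w$ is horizontal. If $X_i(\ell)=0$, the flow of the Killing field fixes $x$ and preserves $\Sigma_x\subset w^\perp$. Differentiating its action on $\sigma'(\ell)$ gives $X_i'(\ell)\perp w$.

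Let $Y$ be the section of $\mathcal H$ with $Y'\perp\mathcal H$ and $(uY)(\ell)=w$, and put $V=uY$. Let $\eta:(0,\ell)\to[0,1]$ be smooth with compact support. Define functions $f_i$ and a field $W$ by
$$W=\sum f_i'X_i=-\eta uY',\qquad f_i(\ell)=0.$$
Put $Z=\sum f_iX_i$ and $P=\sum f_iX_i'$. The Jacobi equation, (7) and $V\perp X_i$ give
$$|Z'|^2-\langle RZ,Z\rangle=|W|^2+\langle P,Z\rangle',$$
$$\langle V',Z'\rangle-\langle RV,Z\rangle=2\langle V',W\rangle+\langle P,V\rangle'.$$
The total derivatives integrate to zero, since $P(\ell)=0$, $Z(0)=0$ and $P(0)\perp B$. Using (2) and $\varphi'(0)=0$, we get
$$I(V+Z,V+Z)-\varphi'(\ell)|w|^2=\int_0^\ell u^2\Big((1-4\eta+\eta^2)|Y'|^2-\langle\bar RY,Y\rangle\Big).$$
This becomes negative as $\eta$ increases to $1$. Since $Z$ vanishes at both ends, this contradicts (5).

**Step 2: identifying the action.** Write $D(\cdot)$ and $S(\cdot)$ for unit discs and spheres. By Lemma 2,
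$$M=D(\nu B)\cup\big(G\times_{G_q}D(N_1)\big),$$
where $N_1$ is the normal space of an orbit $Gq$. We use three facts about compact group actions, none of which involves curvature.

- **(a)** If a compact connected $G\subset O(N_0)$ is transitive on $S(N_0)$, every equivariant self-map of $S(N_0)$ is orthogonal, and these maps form a group $S^0$, $S^1$ or $S^3$. This is read off from the Montgomery–Samelson–Borel list [Be, 7.13]: in each case, the stabilizer of a unit vector $v$ fixes exactly $\mathbb Fv$, where $\mathbb F=\operatorname{End}_G(N_0)$.
- **(b)** An effective orthogonal action of a compact group on a sphere with only one orbit type is transitive or free [Br, IV.6.2].
- **(c)** A cohomogeneity one action of a compact connected group with a fixed point, on a closed simply connected manifold, is equivalent to an isometric action on a compact rank one symmetric space [H, §1].

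Every orbit in the common boundary of the two pieces is equivalent to $S(N_0)$. So the stabilizers of $G_q$ on $S(N_1)$ all have the same dimension and number of components, and are therefore all principal. If $G_q$ is transitive on $S(N_1)$, apply (c).

Otherwise, by (b), these stabilizers all equal one normal subgroup $H$ of $G_q$. The group $\Lambda=G_q/H$ acts freely on $S(N_1)$. It also acts freely on $G/H=S(N_0)$ by right translations, which are orthogonal by (a). Consider the $G$-manifold
$$M'=S(N_0\oplus N_1)/\Lambda=\big(D(N_0)\times_\Lambda S(N_1)\big)\cup\big(S(N_0)\times_\Lambda D(N_1)\big).$$

Its second piece is $G\times_{G_q}D(N_1)$, the second piece of $M$. This identifies the boundaries of the first pieces equivariantly. Both boundaries are sphere bundles whose fibres are the $G$-orbits. By (a), the identification is fibrewise orthogonal, so it extends over the disc bundles. Hence $M\cong M'$ equivariantly.

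Since $M$ is simply connected, $\Lambda$ is connected. By (a), it is trivial, $S^1$ or $S^3$. A free orthogonal action of $S^1$ or $S^3$ on a sphere is a Hopf action. So $M'$ is a sphere, a complex projective space or a quaternionic projective space, and $G$ acts linearly. ∎
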